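\documentclass[11pt]{article}
\usepackage[margin=0.86in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\Ot}{\widetilde O}
\newcommand{\kM}{\mathsf{M}}
\newcommand{\kR}{\mathsf{R}}
\newcommand{\kJ}{\mathsf{J}}
\newcommand{\kP}{\mathsf{P}}
\newcommand{\Risk}{\mathfrak R}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}{Algorithm}

\title{The Horizon Exponent of Exact Diffusion Bridge Sampling}
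\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the expected work needed to sample exactly $m$ values of a
$d$-dimensional diffusion bridge with horizon $T$. The coefficients are
uniformly elliptic, have $k\ge1$ bounded derivatives, and are available only
through point evaluations. Let $\gamma=(d+1)/(2k+d+1)$. For endpoints at
distance $O(T)$ we obtain expected work $O(T^{q+\varepsilon}+m)$, where
$q=d+1+\gamma+(d+2)\nu$ and $\nu\in[0,1/2)$ is an explicit function of the
ellipticity ratio that vanishes at ratio one. The previous exponent was
$20d+16$. We also show that every sampler needs $T^{d+1+\gamma}$ queries, up
to logarithmic factors. Thus $d+1+\gamma$ is the minimax exponent for
constant covariance and general drift. This formula does not extend to all
variable covariances: for every ellipticity ratio above one, it fails in
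sufficiently high dimension.
\end{abstract}

\medskip
\noindent\textbf{MSC2020 subject classifications.}
Primary 65C05; secondary 60J60, 65C30, 68Q25, 35F21.

\tableofcontents

\section{Introduction}

A diffusion bridge is a diffusion whose initial value $x$ and terminal value
$y$ are both prescribed. This paper concerns the computation needed to draw
the values of a bridge at $m$ given times from their exact joint law when the
horizon $T$ is long. Beskos and Roberts~\cite{BR} gave exact rejection
samplers for one-dimensional diffusions. Their method depends on a reduction
to constant volatility and gradient drift. Blanchet and Zhang~\cite{BZ}
removed these restrictions for unconditioned diffusions, but at infinite
expected cost.

Blanchet, Jin and Liu~\cite{BJL} recently achieved finite expected cost for
uniformly elliptic coefficients in $C_b^k$, in a model that charges for every
coefficient query and every arithmetic operation. They showed that the minimax
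cost of unconditioned sampling is of order $T+m$. Their bridge sampler has
expected work
\begin{equation}\label{eq:old}
 O\{H^{20d+16}\log(2+H)+m\},\qquad H=1+T+|y-x|^2/T,
\end{equation}
and their lower bound for bridges is of order $m$. We know of no improvement
to either bound. They leave the following question open: \emph{how fast must
the work of an exact bridge sampler grow with the horizon?}

To describe our answer, let $\lambda\le\Lambda$ be the ellipticity bounds,
let $A=\Lambda/\lambda$, and put
\begin{equation}\label{eq:exponents}
 \gamma=\frac{d+1}{2k+d+1},\qquad
 \theta=\bigl(\sqrt A-\sqrt{A-1}\bigr)^2,\qquad
 \nu=\frac{1-\theta^2}{2},\qquad
 q=d+1+\gamma+(d+2)\nu.
\end{equation}
Our first contribution is an exact sampler with expected work
$O(H^{q+\varepsilon}+m)$ for every $\varepsilon>0$. It applies to the whole
class of~\cite{BJL} and to all endpoints, and $q<3d/2+3$ in every case.

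The second contribution is a lower bound of $T^{d+1+\gamma}$ queries, up to
logarithmic factors, for every coefficient class and all endpoints at distance
$O(T)$. Conditioning is therefore polynomially harder than unconditioned
sampling. When $A=1$ we have $\nu=0$, and the two exponents agree. For
example, if $d=k=1$ and $A=1$, the minimax exponent is $5/2$, whereas
\eqref{eq:old} gives $36$. Informally, the bridge can be made to choose among
about $T^d$ tubes, and weighing one tube is an integration problem that takes
about $T^{1+\gamma}$ queries.

It is natural to expect that $d+1+\gamma$ is the exponent for every $A$. Our
third contribution disproves this. A variable covariance can force the bridge
to move at a speed that is a power of $T$, and at such speeds it is sensitive
to very small features of the coefficients. We do not determine the exact
exponent when $A>1$.

The sampler draws a path in a graph whose edge weights are unknown. Exact
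methods for unknown weights appear in~\cite{DHKN,BJL}, and perfect simulation
of Feynman--Kac path laws is studied in~\cite{ACDR,LDL}. The graph sampler
of~\cite{BJL} controls the estimation error along every path at once. We only
need its variance along a typical path to be bounded. For this we estimate the
weights by Poisson counts and correct the resulting size bias by deleting one
count from certain edges of the chosen path. This step is related to the
pseudo-marginal method~\cite{AR} and the penalty method~\cite{CD}, but it
returns an exact sample.

Several other ingredients come from earlier work. We use the short-time coins,
the rescaling and the Gaussian insertion step of~\cite{BJL}. The graph arises
from Nummelin's splitting~\cite{Num}. Its weights are estimated by a
deterministic approximation plus a Monte Carlo remainder, following
Bakhvalov~\cite{Bak}; Kwas~\cite{Kwas} applies that principle to
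Feynman--Kac integrals, and our first lower bound uses Bakhvalov's random
bumps. The exponent $\nu$ comes from the weak reverse H\"older argument of
Cardaliaguet~\cite{Car} and Cannarsa and Cardaliaguet~\cite{CC}, combined with
a gradient estimate in the style of Hamilton~\cite{Ham}. Large velocities of
minimizers for time-dependent Lagrangians were exhibited in~\cite{KKS,Car},
and these examples suggested our second lower bound.

Section~\ref{sec:setup} fixes the problem and lists the results we import.
Section~\ref{sec:bridge} describes the sampler, Section~\ref{sec:minimax}
states the minimax bounds, and Section~\ref{sec:discussion} discusses what
remains open. The proofs are in Appendices~\ref{app:upper}
and~\ref{app:lower}.

\section{Sampling problem and computational model}\label{sec:setup}

We keep the coefficient class and the cost model of~\cite{BJL}.

\subsection{The diffusion and the bridge target}

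Consider $\dd X_t=b(t,X_t)\dd t+\sigma(t,X_t)\dd W_t$ in $\R^d$. Write
$a=\sigma\sigma^\top$ and $\calL=b\cdot\nabla+\frac12a:\nabla^2$.

\begin{assumption}\label{ass}
All time--space derivatives of orders $0,\dots,k$ of the entries of $b$ and
$\sigma$ are continuous and bounded by $\Gamma$ on $[0,T]\times\R^d$, and
$\lambda I\preceq a\preceq\Lambda I$. The parameters $d,k\ge1$ and
$\Gamma,\lambda,\Lambda>0$ are fixed and known, and the resulting class is
nonempty.
\end{assumption}

Let $p$ be the continuous transition density. For
$0=t_0<t_1<\dots<t_m<t_{m+1}=T$, the target has density
\begin{equation}\label{eq:target}
 \frac{1}{p(0,x;T,y)}\prod_{i=1}^{m+1}p(t_{i-1},x_{i-1};t_i,x_i),
 \qquad x_0=x,\quad x_{m+1}=y.
\end{equation}

\subsection{Information and work}

An algorithm learns about $b$ and $\sigma$ only by querying their entries at
points. It computes with real numbers. Each query, arithmetic operation,
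comparison, square root, exponential, logarithm, uniform or Gaussian draw,
memory access and output has a fixed positive cost. The work is the sum of
these costs. Constants $c,C$ may depend on the class and on the accuracy
parameters introduced below, but not on $T$, $m$ or the coefficients. An
algorithm may contain finitely many such constants.

A \emph{coin} is a Bernoulli variable that we can generate afresh. To
\emph{sample from a sub-probability measure} is to return a value according to
that measure and to report failure with the remaining probability. If
independent trials have mean work $w$ and success probability $s$, the
expected work through the first success is $w/s$.

\subsection{Imported results}

For $z=(s,x)$, $z'=(t,x')$ and $\tau=t-s>0$, let $g(z;z')$ be the density of
$\mathcal N(0,\tau a(z'))$ at $x'-x$. There are class constants
$\tau_*,K,c_G$ for which the following hold, where $G_\tau$ is the density of
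$\mathcal N(0,c_G\tau I)$.

\begin{enumerate}
\item[(T1)] For $\tau\le\tau_*$, one can sample $p(z;t,\cdot)$, and toss a
\emph{transition coin} of mean $p(z;z')/\{KG_\tau(x'-x)\}$, each with bounded
expected work \cite[Section 3.3]{BJL}.
\item[(T2)] If $n\ge1$ is an integer, $\tau\le\tau_*n^{-3}$ and
$|x'-x|^2\le n\tau$, then $p(z;z')/\{2g(z;z')\}\in[1/4,3/4]$, and a coin of
this mean has bounded expected work \cite[Lemma C.2]{BJL}.
\item[(T3)] For $\tau\le1$, we have
$p(z;z')=g(z;z')+\int_s^t\int p(z;r,w)\Phi(r,w;z')\dd w\dd r$, with a kernel
satisfying $|\Phi(z;z')|\le C\tau^{-1/2}(1+|x'-x|/\sqrt\tau)^3g(z;z')$
\cite[Appendix B.1]{BJL}.
\item[(T4)] For any sufficiently large constant $C$, an affine change of time
and space turns a bridge problem into one in the same class with zero
endpoints and horizon $2\lceil CH\rceil$. A transformed query costs $O(1)$
\cite[Section 4.5 and Appendix C.2]{BJL}.
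\item[(T5)] From a coin of mean $s$ with $Ms\le1-\epsilon$, where $M\ge2$ and
$\epsilon>0$ are known, one obtains a coin of mean $Ms$ using $O(M/\epsilon)$
expected tosses and operations \cite[Theorem 1]{Hub}.
\end{enumerate}

We also use the two-sided Gaussian bounds on $p$ for durations at most
one~\cite{Aro}, and the standard Harnack inequalities and interior
estimates~\cite{GT,Lie}.

\section{Exact bridge sampling}\label{sec:bridge}

By (T4), we may assume that both endpoints are zero and that $T$ exceeds any
given constant. Write $D=d+1$ and $L=\log T$. The notation $\Ot$ hides
constants and constant powers of $L$. We first replace the terminal constraint
by a positive weight. We then sample the weighted law through a graph, restore
the constraint by rejection, and insert the requested times.

\subsection{A soft terminal condition}

Fix $\vartheta\in(0,\theta)$, and let $R$ be a large constant multiple of $T$.
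With $\langle x\rangle=(1+|x|^2)^{1/2}$, define
\begin{gather*}
 V_0=T^{(1-\vartheta)/2},\qquad V=V_0^{1+\vartheta}=T^{(1-\vartheta^2)/2},
 \qquad S=T-V_0^{-2},\\
 f(x)=e^{-\langle V_0x\rangle}+\frac1{1+e^{R-\langle x\rangle}},\qquad
 h(t,x)=\E_{t,x}f(X_S).
\end{gather*}
Let $\Qq$ be the law of the diffusion on $[0,S]$, started at zero and
reweighted by $f(X_S)/h(0,0)$. The first term of $f$ attracts the path to the
endpoint. The second keeps $h$ of order one far from the origin.

\begin{lemma}[Soft terminal condition]\label{lem:soft}
On $[0,S]\times\R^d$ we have $h\le2$,
\[
 |\partial_t\log h|\le CV^2,\qquad |\nabla\log h|\le CV,
\]
and $h(t,x)\ge1/4$ for $|x|\ge2R$. Moreover, $\Qq\{|X_S|\le C/V_0\}\ge c$.
\end{lemma}

Choose $C_0$ so that $KG_{T-S}\le C_0V_0^df$. Thinning a transition coin gives
a coin of mean
\[
 \varpi(x)=\frac{p(S,x;T,0)}{C_0V_0^df(x)}.
\]
Accepting a sample from $\Qq$ with probability $\varpi(X_S)$ produces the
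bridge. The Gaussian lower bound gives $\varpi\ge c$ on $\{|x|\le C/V_0\}$. By
Lemma~\ref{lem:soft}, the acceptance probability therefore satisfies
\begin{equation}\label{eq:accept}
 \frac{p(0,0;T,0)}{C_0V_0^dh(0,0)}\ge c.
\end{equation}

\subsection{A graph of regeneration cells}

Fix $\varepsilon_0\in(0,1/4)$ and a power of two
$\kappa\asymp T^{-\varepsilon_0}$. Set $N=\lceil SV^2/\kappa^2\rceil$ and
$\Delta=S/N$. In this subsection and the next, time is measured in units of
$\Delta$ and space in units of $\sqrt\Delta$. In these units the horizon is
$N$, and $\log h$ is $C\kappa$-Lipschitz. The drift, and all derivatives of
$a$ and $b$ of orders $1,\dots,k$, are bounded by $C\sqrt\Delta\le C\kappa$.

Let $r=3k+D$, and let $\chi$ be the probability density proportional to
$\{t(1/2-t)\}^{r+1}$ on $[0,1/2]$. For $1\le j<N$, draw independent times
$\tau_j$ with density $\chi(\cdot-j)$. We observe the chain
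\[
 Z_0=(0,0),\qquad Z_j=(\tau_j,X_{\tau_j})\quad(1\le j<N),\qquad Z_N=(N,X_N).
\]
The random times will let us compute transition integrals from an equation
with a smooth source term.

Layer $j$ is the set $[j,j+1/2)\times\R^d$ with the measure
$\mathfrak m(\mathrm dz)=\chi(t-j)\dd t\dd x$. Layer $N$ is $\{N\}\times\R^d$
with Lebesgue measure. Divide each layer into cubes of side $\kappa$, called
\emph{vertices}. A vertex $v$ has center $z_v=(t_v,x_v)$, and $\psi_v$ is the
normalized restriction of $\mathfrak m$ to $v$. Layer zero consists of the
root $o$, with $\psi_o$ the point mass at $Z_0$.

For a step from $z=(t,x)$ in a layer $j\le N-2$ to $z'\in v$, split the
density with respect to $\mathfrak m$ as $p=\kM+\kR+\kJ$, where
\[
 \kM(z;z')=(1-\sqrt\kappa)\,g(z;z_v)\ind\{|x_v-x|\le L\},\qquad
 \kJ(z;z')=p(z;z')\ind\{|x_v-x|>L\}.
\]
Lemma~\ref{lem:residual} shows that $\kR\ge0$, so each step can be assigned one
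of three types. The step into layer $N$ is not split. After an $\kM$-step into
$v$, the state has law $\psi_v$, independently of the past.

An \emph{excursion} $\xi$ from $v$ starts with law $\psi_v$ and runs until the
first $\kM$-step or until layer $N$. Its \emph{head} $\xi^+$ is the vertex it
then enters. The state entered by an $\kM$-step is counted as part of the next
excursion. Let $\Pp_v$ be the law of an excursion from $v$. Concatenating
excursions reproduces the law of $(Z_j)$.

Put $\ell_0=\lceil10/\varepsilon_0\rceil$. An excursion is \emph{short} if it
consists of at most $\ell_0$ steps of type $\kR$ followed by an $\kM$-step,
and \emph{long} otherwise. A vertex is \emph{absorbing} if it lies in layer
$N$ or if $|x_v|_\infty>3R/\sqrt\Delta$. A nonabsorbing vertex is
\emph{regular} if its layer is between $1$ and $N-\ell_0-2$, and
\emph{irregular} otherwise. An \emph{edge} $e=(v,e^+)$ joins a regular vertex
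$v$ to a vertex $e^+$ between $1$ and $\ell_0+1$ layers later, at spatial
distance at most $2(\ell_0+1)L$. Its weight is
\[
 w_e=\Pp_v\{\xi\text{ is short and }\xi^+=e^+\}.
\]
Each regular vertex has $\Ot(\kappa^{-D})$ outgoing edges.

Choose a power of two $\delta$ with $\delta^{2k+D}\asymp\kappa^{D+1}/T$, and
let $n=\delta^{-D}$. The next lemma writes each weight as a known number plus
a small multiple of a coin mean.

\begin{lemma}[Edge coins]\label{lem:edge}
There is a known $\eta=\Ot(\sqrt\Delta\,\delta^k)$ with the following
property. For each edge, $\Ot(n\kappa^{-D})$ preprocessing work yields a
number $w_e^0\ge0$ with $0\le w_e-w_e^0\le\eta$, and a coin of mean
$(w_e-w_e^0)/\eta$ whose expected work is $\Ot(\kappa^{-D})$.
\end{lemma}

The remaining excursions are sampled directly. Write
$|v-v'|=|z_v-z_{v'}|_1$.

\begin{lemma}[Other excursions]\label{lem:long}
Let $v$ be nonabsorbing. Suppose that $B\ge0$ is a known function on later
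vertices and that $B(v')\le\overline Be^{|v-v'|/L}$ for a known number
$\overline B$. For a constant $C_1$, one can sample from
$\Pp_v(\mathrm d\xi)B(\xi^+)/(C_1\overline B)$. If $v$ is regular, one can also
sample from
$4N\,\Pp_v(\mathrm d\xi)\ind\{\xi\text{ long}\}B(\xi^+)/\overline B$. Both are
sub-probability measures, and the expected work is $\Ot(1/\kappa)$.
\end{lemma}

\subsection{Sampling paths from Poisson weights}

Toss the coin of each edge a $\operatorname{Poisson}(n)$ number of times, and
let $n_e$ count the successes. The $n_e$ are independent Poisson variables with
means $n(w_e-w_e^0)/\eta\le n$. For a large constant $C_2$, put
\[
 \varsigma=C_2\eta/n,\qquad \widehat w_e=w_e^0+(1+\varsigma)\eta n_e/n.
\]
Define $B$ on absorbing vertices by $B(v)=2$ if
$|x_v|_\infty>3R/\sqrt\Delta$, and by $B(v)=2f(x_v)$ otherwise. For the other
vertices, work backwards through the layers, setting
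$\overline B(v)=\sup_{v'\text{ later}}e^{-|v-v'|/L}B(v')$ and
\begin{equation}\label{eq:B}
 B(v)=\begin{cases}
 \displaystyle\max\Bigl\{\frac{N}{N-1}\sum_{e\text{ from }v}\widehat w_eB(e^+),\
 \frac{\overline B(v)}4\Bigr\},&v\text{ regular},\\[2ex]
 C_1\overline B(v),&v\text{ irregular}.
 \end{cases}
\end{equation}

\begin{algorithm}[One trial for $\Qq$]\label{alg:trial}\ \\
\textit{Input:} the graph and its edge coins.\\
\textit{Output:} a skeleton $(Z_j)$, or failure.
\begin{enumerate}
\item Draw fresh counts $n_e$ and compute $B$.
\item Walk from $o$ until an absorbing vertex is reached. At an irregular
vertex $v$, draw an excursion from $\Pp_v(\mathrm d\xi)B(\xi^+)/B(v)$. At a
regular vertex $v$, take edge $e$ \emph{unmarked} with probability
$w_e^0B(e^+)/B(v)$, take it \emph{marked} with probability
$(\widehat w_e-w_e^0)B(e^+)/B(v)$, or draw a long excursion from
$\Pp_v(\mathrm d\xi)\ind\{\xi\text{ long}\}B(\xi^+)/B(v)$. Move to the head, or
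fail with the remaining probability.
\item Let $v$ be the absorbing vertex. If it precedes layer $N$, complete the
chain by unconditioned simulation from $\psi_v$. Continue with probability
$f(X_N)/B(v)$.
\item Let $I$ be the number of marked edges. Decrease each of their counts by
one, and let $B^-$ be the resulting solution of \eqref{eq:B}. Continue with
probability $(1+\varsigma)^{-I}B(o)/B^-(o)$.
\item For each edge of the walk, draw an excursion conditioned to be short and
to have the given head. Return the concatenated skeleton.
\end{enumerate}
\end{algorithm}

Step 4 removes the bias caused by the random normalizer $B(o)$. The factor
$1+\varsigma$ in $\widehat w_e$ compensates for the factor
$(1+\varsigma)^{-I}$, which makes that step a valid acceptance test.

\begin{lemma}[One trial]\label{lem:trial}
Algorithm~\ref{alg:trial} succeeds with probability at least $c$. Conditional
on success, its output has the law of $(Z_j)$ under $\Qq$. Its expected work,
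including preprocessing, is $O(T^{D+\gamma}V^{d+2}\kappa^{-7D})$.
\end{lemma}

\subsection{The bridge sampler and its work}

We return to the unscaled units. To insert a time $t$ between known states
$(s,x')$ and $(s',x'')$, propose $w$ with density proportional to
$G_{t-s}(w-x')G_{s'-t}(x''-w)$. Accept if transition coins on both new
intervals succeed, and otherwise propose again. This samples the conditional
bridge law \cite[Section 4.4]{BJL}.

\begin{algorithm}[Bridge sampler]\label{alg:bridge}\ \\
\textit{Input:} $T$, $x$, $y$ and $0<t_1<\dots<t_m<T$.\\
\textit{Output:} a sample from \eqref{eq:target}.
\begin{enumerate}
\item Apply (T4), build the graph, and preprocess its edges.
\item Run Algorithm~\ref{alg:trial} and, if it succeeds, toss a coin of mean
$\varpi(X_S)$. Repeat until both succeed. Append the terminal state zero.
\item Insert the requested times in increasing order, undo the affine change,
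and return the requested values.
\end{enumerate}
\end{algorithm}

\begin{theorem}[Bridge sampling]\label{thm:upper}
Let Assumption~\ref{ass} hold and let $\varepsilon>0$. For suitable
$\vartheta$ and $\varepsilon_0$, Algorithm~\ref{alg:bridge} terminates almost
surely and samples \eqref{eq:target} exactly. Its expected work is at most
\[
 C_\varepsilon\,(H^{q+\varepsilon}+m),
\]
with $q$ as in \eqref{eq:exponents}. The constant is uniform over the
coefficients, $T>0$, the endpoints and the requested times.
\end{theorem}

\section{Minimax bounds}\label{sec:minimax}

Let $\Risk^{x,y}(T,m)$ be the infimum, over exact bridge samplers, of the
worst expected work over the coefficient class and all grids of $m$ times.

\begin{theorem}[The horizon exponent]\label{thm:minimax}
Let Assumption~\ref{ass} hold and fix $\Theta,\varepsilon>0$. There are
constants such that, for all $T\ge2$, $m\ge1$ and $|y-x|\le\Theta T$,
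\[
 c\Bigl(\frac{T^{d+1+\gamma}}{\log^CT}+m\Bigr)\le\Risk^{x,y}(T,m)
 \le C_\varepsilon\bigl(T^{d+1+\gamma+(d+2)\nu+\varepsilon}+m\bigr).
\]
In particular, if $\lambda=\Lambda$, then
$\Risk^{x,y}(T,m)\asymp T^{d+1+\gamma+o(1)}+m$.
\end{theorem}

The gap between the two exponents tends to zero as $\Lambda/\lambda\to1$. The
next theorem shows that an additional term linear in $d$ cannot be avoided.

\begin{theorem}[Variable covariance]\label{thm:fast}
Suppose that $\lambda<\Lambda$ and $\Gamma\ge\sqrt\Lambda$. There is $\beta>0$,
depending only on $\lambda$ and $\Lambda$, such that for all $d\ge2$ and
$k\ge1$ there are constants with
\[
 \Risk^{x,x}(T,m)\ge c\,\frac{T^{(d-1)\{1+2\beta/(k+2)\}}}{\log^CT},
 \qquad T\ge2,\quad m\ge1.
\]
This exponent exceeds $d+2$, and hence $d+1+\gamma$, once
$d-1>3(k+2)/(2\beta)$.
\end{theorem}

\begin{remark}
A linear change of variables reduces any fixed constant covariance matrix to
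the case $\lambda=\Lambda$. The horizon terms in both lower bounds count only
queries and use a single observation. For large $T$ they also hold for
samplers with total variation error at most $1/10$. For constant covariance,
exactness therefore has no effect on the exponent.
\end{remark}

\section{Conclusions and discussions}\label{sec:discussion}

For constant covariance and endpoints at distance $O(T)$, the minimax work of
exact bridge sampling is now known up to a factor $T^{o(1)}$ in the horizon
term. The exponent $d+1$ accounts for the region of time and space that the
bridge might visit, and $\gamma$ for the accuracy needed there. For variable
covariance the exponent lies between $d+1+\gamma$ and $q$, and in high
dimension it is strictly above the lower value.

We have not determined the exponent for $\lambda<\Lambda$. Our grid resolves
the largest possible speed everywhere, so a grid adapted to the local speed
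may improve $q$. The optimal dependence on the endpoints when $|y-x|\gg T$
also remains open, as does the exact size of the factor $T^{o(1)}$.

\appendix

\section{Details of the bridge construction}\label{app:upper}

We deduce Theorem~\ref{thm:upper} from the lemmas of Section~\ref{sec:bridge}
and then prove those lemmas.

\subsection{Proof of the sampling guarantee}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Lemma~\ref{lem:trial} and \eqref{eq:accept}, step 2 uses $O(1)$ trials in
expectation. The accepted times $\tau_j$ keep their original law, and given
these times the accepted states have the bridge law. Taking $\vartheta$ close
to $\theta$ and $\varepsilon_0$ small makes the work $O(T^{q+\varepsilon})$.

Condition on the times and consider one insertion. The neighboring times
$s<s'$ are then deterministic. Given their states $x',x''$, the expected number
of proposals is $K^2G_{s'-s}(x''-x')/p(s,x';s',x'')$. We average this under the
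bridge law. If $s'\le S$, the average is
\[
 \frac{K^2}{p(0,0;T,0)}\iint p(0,0;s,x')G_{s'-s}(x''-x')p(s',x'';T,0)
 \dd x'\dd x''.
\]
Here $p(s',x'';T,0)\le C_0V_0^dh(s',x'')$. Since $s'-s\le V^{-2}$,
Lemma~\ref{lem:soft} gives
$\int G_{s'-s}(x''-x')h(s',x'')\dd x''\le Ch(s,x')$. The double integral is
thus at most $CV_0^dh(0,0)$, and \eqref{eq:accept} bounds the average by a
constant. If $s'=T$, then $s\ge S$, and (T1) gives
\[
 \int p(0,0;s,x')G_{T-s}(x')\dd x'\le K\int p(0,0;S,w)G_{T-S}(w)\dd w
 \le C_0V_0^dh(0,0).
\]
The same conclusion follows. Step 3 therefore costs $O(m+N)$, and (T4) replaces
$T$ by a constant multiple of $H$.
\end{proof}

\subsection{The soft terminal condition}

\begin{proof}[Proof of Lemma~\ref{lem:soft}]
Only the ellipticity, supremum and Lipschitz bounds of $a$ and $b$ enter the
constants. We may therefore mollify these coefficients and pass to the limit
at the end. Then $u=\log h$ is smooth with bounded derivatives, and
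\begin{equation}\label{eq:HJ}
 \partial_tu+\calL u+\tfrac12\nabla u\cdot a\nabla u=0.
\end{equation}
We have $h\le2$, $u\ge-R-1$, $|\nabla\log f|\le V_0$ and
$|\nabla^2\log f|\le CV_0^2$. From $|x|\ge2R$, the diffusion ends in
$\{|x|\ge R\}$ with probability at least $1/2$, which gives $h\ge1/4$.

Let $\Qq_{t,x}$ be the law started at $(t,x)$ and reweighted by $f(X_S)$. Its
additional drift is $\xi=a\nabla u$, and its time--space generator is
$\calA=\partial_t+\calL+\xi\cdot\nabla$. By \eqref{eq:HJ},
\begin{equation}\label{eq:Au}
 \calA u=\tfrac12\xi\cdot a^{-1}\xi\ge|\xi|^2/(2\Lambda).
\end{equation}

\emph{Step 1: a reverse H\"older inequality.}
Let $\tau=s_2-s_1\ge2$, where $s_2\le S-1$ or $s_2=S$. For all $x',w$,
\[
 u(s_2-1,x')\ge u(s_2,w)-C(L+|x'-w|^2).
\]
For $s_2\le S-1$ this is the chained parabolic Harnack inequality. For $s_2=S$
it follows from the Gaussian lower bound and the fact that $f\ge f(w)/e$ within
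distance $1/V_0$ of $w$.

Start at $(s_1,x)$ and replace the drift on $[s_1,s_2-1]$ by the constant
$(w-x)/(\tau-1)$. The new law has $\E|X_{s_2-1}-w|^2\le C\tau$, and its
relative entropy with respect to the original law is at most
$(|w-x|+C\tau)^2/\{2\lambda(\tau-1)\}$. Jensen's inequality gives
\begin{equation}\label{eq:hopf}
 u(s_1,x)\ge u(s_2,w)-\frac{(|w-x|+C\tau)^2}{2\lambda(\tau-1)}-C(\tau+L).
\end{equation}

Now work under any $\Qq_{t,x}$ with $t\le s_1$, and let
$\omega(s)=\|\xi(s,X_s)\|_{L^2}$. Then
$\|X_{s_2}-X_{s_1}\|_{L^2}\le\int_{s_1}^{s_2}\omega+C\tau$. Apply
\eqref{eq:hopf} to $X_{s_1}$ and $X_{s_2}$, take expectations, and use
\eqref{eq:Au}. For any $A_1>A$ there is a constant $\tau_0$ such that
\begin{equation}\label{eq:RH}
 \int_{s_1}^{s_2}\omega^2\le\frac{A_1}{\tau}
 \Bigl(\int_{s_1}^{s_2}\omega\Bigr)^2+C\tau L,\qquad \tau\ge\tau_0.
\end{equation}

\emph{Step 2: energy on short intervals.}
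The function $4s/(1+s)^2$ increases on $(0,1]$ and equals $1/A$ at $\theta$.
Choose $\vartheta_1\in(\vartheta,\theta)$ and $A_1>A$ with
$4A_1\vartheta_1<(1+\vartheta_1)^2$.

Suppose that \eqref{eq:RH} holds on nested intervals with a common endpoint and
all lengths in $[\tau_0,s]$. Parametrize $\omega$ by the distance from that
endpoint, and put $e(\tau)=\int_0^\tau\omega^2$. Replace $\omega$ on
$[0,\tau_0]$ by its root mean square. This preserves $e(\tau)$ and can only
increase $\int_0^\tau\omega$ for $\tau\ge\tau_0$, so \eqref{eq:RH} now holds
for all $0<\tau\le s$. Multiply it by $\tau^{-1-\vartheta_1}$ and integrate.
With $\mathcal I=\int_0^s\omega^2\tau^{-\vartheta_1}\dd\tau$, the weighted
Hardy inequality gives
\[
 \frac{\mathcal I-s^{-\vartheta_1}e(s)}{\vartheta_1}
 \le\frac{4A_1}{(1+\vartheta_1)^2}\,\mathcal I+Cs^{1-\vartheta_1}L.
\]
Absorbing the first term on the right, we obtain
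\begin{equation}\label{eq:decay}
 e(\tau_0)\le Cs^{-\vartheta_1}\{e(s)+sL\}.
\end{equation}

Under $\Qq_{t,x}$, the total energy $\mathcal E=\int_t^S\omega^2$ is at most
$2\Lambda\{\E u(S,X_S)-u(t,x)\}\le CT$. Put $s'=1+S-t$. Jensen's inequality and
the Lipschitz bound on $\log f$ give $u(t,x)\ge\log f(x)-CV_0s'$, while
$\E u(S,X_S)\le\log f(x)+V_0(\sqrt{s'\mathcal E}+Cs')$. Hence
\[
 \mathcal E\le C\min\{T,V_0^2s'\}\le CT^{1-\vartheta}(V_0^2s')^\vartheta
 =CV^2(s')^\vartheta.
\]
Apply \eqref{eq:decay} with left endpoint $t$ and $s=S-t-1$; if $s<\tau_0$, use
the bound on $\mathcal E$ directly. Apply it also under $\Qq=\Qq_{0,0}$ with
right endpoint $S$ and $s=S$. The two conclusions are
\begin{equation}\label{eq:energy}
 \E^{\Qq_{t,x}}\int_t^{(t+1)\wedge S}|\nabla u|^2\le CV^2,\qquad
 \E^{\Qq}\int_{S-1}^S|\nabla u|^2\le CT^{1-\vartheta_1}L=o(V_0^2).
\end{equation}

\emph{Step 3: pointwise bounds.}
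Let $Y=-\partial_tu$. Equation \eqref{eq:HJ} and its first derivatives give
\begin{equation}\label{eq:bern}
 \calA|\nabla u|^2\ge c|\nabla^2u|^2-C(|\nabla u|^3+1),\qquad
 |Y|+|\calA Y|\le C(|\nabla^2u|+|\nabla u|^2+1).
\end{equation}
Put $M=1+\sup|\nabla u|$ and $\zeta(s)=t+1-s$. Apply It\^o's formula to
$\zeta^2|\nabla u|^2$ on $[t,(t+1)\wedge S]$ under $\Qq_{t,x}$. The terminal
term is at most $V_0^2$, so \eqref{eq:energy} yields
\[
 |\nabla u(t,x)|^2+c\,\E\int\zeta^2|\nabla^2u|^2\le CMV^2.
\]
Taking the supremum gives $M\le CV^2$, and then
$\E\int\zeta^2|\nabla^2u|^2\le CV^4$. It\^o's formula for $\zeta^2Y$ now gives
\[
 |Y(t,x)|\le CV_0^2+C\,\E\int(\zeta|\nabla^2u|+|\nabla u|^2+1)\le CV^2.
\]
At each fixed time, $h$ is a positive solution of the elliptic equation
$\calL h=Yh$. The Harnack inequality and the interior gradient estimate on
balls of radius $1/V$ give $|\nabla h|\le CVh$.

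\emph{Step 4: the terminal position.}
Work under $\Qq$ on $[S-1,S]$. By \eqref{eq:energy}, \eqref{eq:bern} and
$|\nabla u|\le CV\le CV_0^2$,
\[
 \E\int|\nabla^2u|^2\le CV_0^2+CV\cdot o(V_0^2)=o(V_0^4).
\]
It\^o's formula for $(s-S+1)Y$ then gives $\E Y(S,X_S)=o(V_0^2)$.

Write $f=f_1+f_2$ for the two terms of $f$. We have $h(0,0)\ge e^{-CT}$ by
\eqref{eq:hopf}, and $\E_{0,0}f_2(X_S)\le e^{CT-R}$. For $R/T$ large, the event
$\{f_2(X_S)>f_1(X_S)/T\}$ therefore has $\Qq$-probability $o(1)$. At time $S$,
\[
 Y=\calL\log f+\tfrac12\nabla\log f\cdot a\nabla\log f\ge-CV_0^2.
\]
Where $f_2\le f_1/T$ and $V_0|x|\ge C_3$, we have $|\nabla\log f|\ge V_0/3$ and
$|\nabla^2\log f|\le CV_0^2(C_3^{-1}+T^{-1})$. Thus $Y\ge cV_0^2$ there if the
constant $C_3$ is large. Since $\E Y(S,X_S)=o(V_0^2)$, it follows that
$\Qq\{V_0|X_S|\le C_3\}\ge c$.
\end{proof}

\subsection{The residual kernel and long excursions}

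For the rest of this appendix we use the rescaled units unless stated
otherwise. Cell masses are polynomial integrals, and $\psi_v$ is sampled by
rejection with bounded expected work. A point is located in a grid by binary
search.

\begin{lemma}[Residual kernel]\label{lem:residual}
If $z'\in v$ and $|x_v-x|\le L$, then
\[
 \tfrac12\sqrt\kappa\,g(z;z_v)\le\kR(z;z')\le2\sqrt\kappa\,g(z;z_v).
\]
A coin of mean $\kR(z;z')/\{4\sqrt\kappa\,g(z;z_v)\}$ has expected work
$O(1/\kappa)$. One can sample from the sub-probability measure
$\kR(z;z')\mathfrak m(\mathrm dz')$ with expected work $\Ot(\kappa^{-D})$.
\end{lemma}

\begin{proof}
Use the unscaled units in (T3). Split the integral according to whether both
subintervals have displacement at most $L^2$ times the square root of their
duration. On that region (T2) gives $p\le3g/2$. The frozen covariances differ
from $a(z')$ by $O(L^2\sqrt\Delta)$, so each $g$ is at most twice the
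corresponding Gaussian density with covariance $a(z')$. Convolution bounds this
part by $O(L^6\sqrt\Delta)g(z;z')$. The Gaussian upper bounds make the other
part $O(\Delta^{-d/2}e^{-cL^4})$, whereas
$g(z;z')\ge c\Delta^{-d/2}e^{-CL^2}$. Moving $z'$ to $z_v$ changes $g$ by a
factor $1+O(\kappa L^2)$. Hence $p(z;z')=\{1+\Ot(\kappa)\}g(z;z_v)$, which
proves the inequalities.

Thinning the coin in (T2) gives mean $y_1=p(z;z')/\{4g(z;z_v)\}$. Put
$y_2=(1-\sqrt\kappa)/4$, so that $y_1-y_2\in[\sqrt\kappa/8,\sqrt\kappa/2]$. A
fair mixture has mean $(1-y_1+y_2)/2$. Double it by (T5) and complement the
result to obtain mean $y_1-y_2$. A second use of (T5) multiplies this by
$\kappa^{-1/2}$. Each use costs a factor $O(\kappa^{-1/2})$.

To sample the kernel, choose a vertex $v$ with $|x_v-x|\le L$ with probability
$4\sqrt\kappa\,g(z;z_v)\mathfrak m(v)$. These probabilities sum to
$O(\sqrt\kappa)$. Draw $z'$ from $\psi_v$ and toss the coin.
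\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:long}]
Propose a step by drawing its time from the law of the next observation time
and its displacement $w$ from a fixed, sufficiently wide Gaussian. For each
type, the step density times $e^{(|w|_1+2)/L}$ is at most a constant
$c_{\rm type}$ times the proposal density. We can take $c_{\rm type}=C$ for
$\kM$ and for the final step, $c_{\kR}=C\sqrt\kappa$, and
$c_{\kJ}=e^{-cL^2}$. The corresponding ratio is known for $\kM$. For $\kR$ it
is the mean of a thinned residual coin, and for the other steps it is the mean
of a thinned transition coin.

Generate a word of types by choosing each letter uniformly, stopping at $\kM$
or at layer $N$. A word has probability at least $3^{-\text{length}}$. Since
$3c_{\kR}$ and $3c_{\kJ}$ are at most one, we have
$\prod(3c_{\rm type})\le C_1$. We can thus thin the words so that each is kept
with probability $C_1^{-1}\prod c_{\rm type}$. Draw the initial state from
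$\psi_v$, propose the steps, and require all their coins to succeed. The
accepted measure is
\[
 C_1^{-1}\exp\Bigl\{\sum_{\rm steps}(|w|_1+2)/L\Bigr\}\Pp_v(\mathrm d\xi).
\]
The exponential is at least $B(\xi^+)/\overline B$, so a last thinning gives the
first measure.

If $v$ is regular, a long word contains a $\kJ$ or more than $\ell_0$ letters
$\kR$. Since $N\le T^3$, it satisfies $\prod(3c_{\rm type})\le1/(4N)$. Keeping
only long words, each with probability $4N\prod c_{\rm type}$, gives the second
measure. The word length has bounded mean, which proves the work bound.
\end{proof}

\subsection{A local solver}

Put $\eta_0=\sqrt\Delta\,\delta^k$. For functions of time and space, define
\[
 \|F\|_*=\inf\{\|F'\|_{C^r}+\Delta^{-1/2}\|F''\|_{C^k}:F=F'+F''\}.
\]
Let $\Pi$ be trigonometric interpolation on a torus of polylogarithmic side.
Let $\mathcal S$ be a local spline quasi-interpolation operator of degree
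$r+1$ that uses point values. Both have mesh $\delta$. For $j\in\{k,r\}$, each
has norm $\Ot(1)$ on $C^j$ and uniform error $\Ot(\delta^j)\|F\|_{C^j}$. For
$\Pi$ this follows from the Jackson and Bernstein inequalities and the
logarithmic Lebesgue constant; see~\cite{DL}. Since $\delta^r\le\eta_0$, both
operators have norm $\Ot(1)$ for $\|\cdot\|_*$ and uniform error
$\Ot(\eta_0)\|F\|_*$.

Call a function \emph{local} if its spatial support has polylogarithmic radius,
its $\|\cdot\|_*$ norm is $\Ot(1)$ on the bounded time interval in use, and its
values cost $\Ot(1)$. All cutoffs below are piecewise polynomials of class
$C^{r+2}$ with bounded derivatives.

\begin{lemma}[Local solver]\label{lem:solver}
Let $1\le l\le N-3$, let $\phi$ be local near layer $l+1$, and put
$F=\chi(t-l-1)\phi$. With work $\Ot(n\kappa^{-D})$ one can construct a local
function $U$, whose derivatives through order two also cost $\Ot(1)$, such that
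\[
 |(\partial_t+\calL)U+F|=\Ot(\eta_0)\ \text{ on }[l,l+3/2]\times\R^d,\qquad
 |U(l+3/2,\cdot)|=\Ot(\eta_0).
\]
\end{lemma}

\begin{proof}
Choose a power of two $P\ge L^2$ of polylogarithmic size such that $F$ is
supported in $\{|x-x_0|_\infty\le P/8\}$. Let $a_0=a(l,x_0)$ and
$\calL_0=\frac12a_0:\nabla^2$. Take a cutoff $\zeta$ that equals one for
$t\in[l,l+3/2]$ and $|x-x_0|_\infty\le P/3$. Let it vanish unless
$|t-l-3/4|<7/4$ and $|x-x_0|_\infty<P/2$. On the $D$-dimensional torus of side
$P$, put
\[
 \mathcal V=\zeta(\calL-\calL_0),\qquad
 \calG=(1-\partial_t-\calL_0)^{-1},\qquad F_0=e^{t-l}F.
\]
The coefficients of $\mathcal V$ have $C^k$ norm $\Ot(\sqrt\Delta)$.

For a trigonometric polynomial $F'$ with frequencies $O(1/\delta)$, the heat
kernel bound and Bernstein's inequality give
$\|\nabla^2e^{s\calL_0}F'\|_\infty\le C\min\{s^{-1},\delta^{-2}\}\|F'\|_\infty$.
Integrate this in
$\calG F'(t)=\int_0^\infty e^{-s}e^{s\calL_0}F'(t+s)\dd s$. It follows that
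$\calG$, $\nabla\calG$ and $\nabla^2\calG$ have uniform norm $\Ot(1)$ on these
polynomials. They commute with derivatives, so the same holds in $C^k$ and
$C^r$.

Define $F_{j+1}=\mathcal V\calG\Pi F_j$. Then
$\|F_j\|_{C^k}=\Ot(\Delta^{j/2})$, and so $\|F_j\|_*=\Ot(1)$. For a constant
$j_0$, put $W=\calG\sum_{j<j_0}\Pi F_j$. We have $\|W\|_*=\Ot(1)$ and
\begin{equation}\label{eq:resid}
 (1-\partial_t-\calL_0-\mathcal V)W-F_0=\sum_{j<j_0}(\Pi F_j-F_j)-F_{j_0}
 =\Ot(\eta_0),
\end{equation}
provided that $j_0$ is large. Each iteration uses coefficient values on the
grid and a bounded number of fast Fourier transforms, at cost $\Ot(n)$. The
required roots of unity have order a power of two and are computed by square
roots.

By the maximum principle, $W$ is within $\Ot(\eta_0)$ of the exact periodic
solution $\E\int_0^\infty e^{-s}F_0(t+s,X_s)\dd s$, where $X$ has generator
$\calL_0+\mathcal V$. That solution is $\Ot(e^{-cP})$ at time $l+3/2$ and on the
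shell $P/5\le|x-x_0|_\infty\le2P/5$. Thus $W=\Ot(\eta_0)$ on both sets. On the
shell $F_0=0$, so \eqref{eq:resid} and the interior gradient estimate give
$\nabla W=\Ot(\eta_0)$ for $P/4\le|x-x_0|_\infty\le P/3$.

Evaluate $W$ on the finer mesh $\delta\kappa$ by one more transform, and form a
spline quasi-interpolant of degree $j_1-1$. Bernstein's inequality bounds its
$C^{r+2}$ error by $\Ot(\kappa^{j_1-r-2}\delta^{-r-2})$. This is at most
$\eta_0$ for a large constant $j_1$. Let $U$ be this spline multiplied by
$e^{l-t}$ and by a spatial cutoff that falls from one to zero between radii
$P/4$ and $P/3$. The terms in which the cutoff is differentiated involve only
$W$ and $\nabla W$ on the shell, up to the spline error. The claims now follow
from \eqref{eq:resid}.
\end{proof}

\subsection{The edge coins}

\begin{proof}[Proof of Lemma~\ref{lem:edge}]
Let $e=(v,v')$, with $v$ in layer $i$ and $v'$ in layer $j+1$. Regard
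$\kM,\kR,\kJ$ and their sum $\kP$ as operators from one layer to the preceding
one. Then $w_e=\psi_v\kR^{j-i}\kM\ind_{v'}$.

\emph{A control variate.}
Let $\kM^\circ$ be $\kM$ without the restriction $|x_v-x|\le L$. The function
$\kM^\circ\phi$ is a combination of Gaussians weighted by the cell integrals of
$\phi$. It satisfies $\|\kM^\circ\phi\|_{C^r}\le C\|\phi\|_\infty$ near the
preceding layer, and it differs from $\kM\phi$ by at most
$e^{-cL^2}\|\phi\|_\infty$. Below we multiply $\kM^\circ\phi$ by a cutoff that
equals one within distance $L$ of the support of $\phi$. This causes an error
of the same size.

Put $\phi_j=\mathcal S\kM^\circ\ind_{v'}$. For $l=j-1,\dots,i$, apply
Lemma~\ref{lem:solver} to $\phi_{l+1}$ to obtain $F_l$ and $U_l$, and put
$\phi_l=\mathcal S(U_l-\kM^\circ\phi_{l+1})$. There are at most $\ell_0$
stages, and each loses only a polylogarithmic factor in the norm and in the
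support radius. Hence all $\phi_l$ are local. They are splines, so their cell
integrals, and $\widetilde w=\psi_v\phi_i$, are computed exactly. The total
work is $\Ot(n\kappa^{-D})$.

Telescoping gives
\begin{equation}\label{eq:tele}
 w_e-\widetilde w=\psi_v\kR^{j-i}(\kM\ind_{v'}-\phi_j)
 +\sum_{l=i}^{j-1}\psi_v\kR^{l-i}(\kR\phi_{l+1}-\phi_l).
\end{equation}
The measures $\psi_v\kR^{l-i}$ are sampled by Lemma~\ref{lem:residual}, a
failure contributing zero. The function $\kM\ind_{v'}-\phi_j$ is computable and
is $\Ot(\eta_0)$. For the other terms, write
\[
 \kR\phi_{l+1}-\phi_l=(\kP\phi_{l+1}-U_l)+(U_l-\kM\phi_{l+1}-\phi_l)
 -\kJ\phi_{l+1}.
\]
The middle term is again computable and $\Ot(\eta_0)$. A wide Gaussian proposal
and a transition coin give an unbiased estimator of the last term that is
bounded by $\Ot(e^{-cL^2})$. At $z=(t,x)$, It\^o's formula shows that the first
term equals
\[
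 \E_z\Bigl[\int_t^{l+3/2}\{(\partial_s+\calL)U_l+F_l\}(s,X_s)\dd s
 -U_l(l+3/2,X_{l+3/2})\Bigr].
\]
We estimate it by drawing a uniform time and using (T1). Altogether,
\eqref{eq:tele} has an unbiased estimator $\Xi$ with $|\Xi|\le\eta_1$ for a
known $\eta_1=\Ot(\eta_0)$, which we take to be at least $\eta_0$. Its expected
work is $\Ot(\kappa^{-D})$.

If $\widetilde w\ge\eta_1$, put $w_e^0=\widetilde w-\eta_1$. Then
$\Xi+\eta_1\in[0,2\eta_1]$ is unbiased for $w_e-w_e^0$.

\emph{Small weights.}
If $\widetilde w<\eta_1$, put $w_e^0=0$ and note that $w_e\le2\eta_1$. Let
\[
 E_e=\kappa^{(j-i)/2}\,\mathfrak m(v')\,g(z_v;z_{v'}).
\]
Along a short excursion, every factor $g$ is within a constant factor of the
Gaussian density of the actual step with covariance $a(z_{v'})$. Suppose that
$|x_{v'}-x_v|\le L/4$. Then the corresponding Gaussian bridge has all
increments at most $L-1$ with probability at least $1/2$, and
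Lemma~\ref{lem:residual} gives $w_e\ge cE_e$. If instead $|x_{v'}-x_v|>L/4$,
then $E_e\le e^{-cL^2}$. In both cases $E_e\le C\eta_1$.

Estimate the integral defining $w_e$ as follows. Draw the first state from
$\psi_v$ and the intermediate times from $\chi$. Draw the intermediate
positions uniformly in the cube of side $4(\ell_0+1)L$ about $x_v$. Replace
each $\kR$ by $4\sqrt\kappa\,g$ times its coin. A product of boundedly many
Gaussian densities, with a common covariance and durations at least $1/2$, is
at most a constant times the density of the total displacement. This unbiased
estimator is therefore nonnegative and at most $\Ot(E_e)=\Ot(\eta_0)$.

In both cases we have an unbiased estimator of $w_e-w_e^0$ with values in
$[0,\eta]$, for a known $\eta=\Ot(\eta_0)$. A uniform comparison gives the
coin.
\end{proof}

\subsection{The trial}

\begin{proof}[Proof of Lemma~\ref{lem:trial}]
\emph{Validity.}
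At a regular vertex the edges have total probability at most $1-1/N$. With
probability $1/N$ we call the second sampler of Lemma~\ref{lem:long} and thin
its output by $\overline B(v)/\{4B(v)\}$. The first sampler handles irregular
vertices. Step 3 is valid because $f\le2$ and $f$ varies by a factor less than
two on a cell.

Every edge $e$ from $v$ has length $O(L)$, so
$B(e^+)\le C\overline B(v)\le4CB(v)$. Increasing $n_e$ by one thus increases
$B(v)$ by at most $C(\eta/n)B(v)$, which is at most $\varsigma B(v)$ for large
$C_2$. Other values in the same or later layers do not change. The recursion
\eqref{eq:B} is monotone and homogeneous, so each earlier value grows by a
factor at most $1+\varsigma$. Hence $B(o)\le(1+\varsigma)^IB^-(o)$, and step 4
is valid.

\emph{Exactness.}
Fix a walk, its marks, and the excursions and final segment drawn in steps 2
and 3. Let $\mu$ be the product of the unconditioned laws of these drawn
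pieces. Given the counts, the values of $B$ cancel along the walk, and so do the
factors $1+\varsigma$. The measure of passing step 4 with this record is
\[
 \frac1{B^-(o)}\prod_{\rm unmarked}w_e^0\prod_{\rm marked}\frac{\eta n_e}{n}
 \cdot f(X_N)\dd\mu.
\]
A Poisson variable satisfies $\E[n_e\varphi(n_e-1)]=\E n_e\cdot\E\varphi(n_e)$.
Apply this to each marked edge. The expectation of the last display is
\[
 \E\Bigl[\frac1{B(o)}\Bigr]\prod_{\rm unmarked}w_e^0
 \prod_{\rm marked}(w_e-w_e^0)\cdot f(X_N)\dd\mu.
\]
Summing over the marks replaces the two products by $\prod w_e$. After step 5,
the output measure is therefore $h(0,0)\,\E[1/B(o)]$ times the law of the
skeleton under $\Qq$.

\emph{Success probability.}
Put $h(v)=\int h\dd\psi_v$ and $Y(v)=B(v)/h(v)$. By Jensen's inequality it
suffices to show that $\E Y(o)\le C$. Since $h(Z_j)$ is a martingale,
$\sum_ew_eh(e^+)\le h(v)$. Lemma~\ref{lem:soft} gives
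$h(v')\le2e^{|v-v'|/L}h(v)$, and hence
\begin{equation}\label{eq:sup}
 \overline B(v)\le2h(v)\sup_{v'\text{ later}}Y(v').
\end{equation}
It also gives $Y\le8$ on absorbing vertices. Therefore $Y\le C$ on the last
$\ell_0+2$ layers.

Let $\mathcal N$ be the number of nonabsorbing vertices, and choose an integer
$j=O(L)$ with $2^j\ge N(\mathcal N+1)$. For regular $v$, put
\[
 \pi_e=\frac N{N-1}\,\frac{\widehat w_eh(e^+)}{h(v)},\qquad
 \Sigma=\sum_e\pi_e.
\]
If $K_0$ is the maximal outdegree, our choice of $\delta$ gives
\[
 \epsilon_*:=K_0\eta^2/n=\Ot(\kappa^{-D}\Delta\,\delta^{2k+D})=\Ot(\kappa)/N.
\]
Since $\E\widehat w_e\le w_e+\varsigma\eta$, we have
$\E\Sigma\le1+C/N+C\epsilon_*$. The coefficient of $n_e$ in $\Sigma$ is
$O(\eta/n)=o(1/j)$, and $\E n_e\le n$. The Poisson moment generating function
gives
\[
 \E\Sigma^j\le\E e^{j(\Sigma-1)}\le\exp\{j(\E\Sigma-1)+Cj^2\epsilon_*\}
 \le e^{Cj/N}.
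\]
By convexity, \eqref{eq:B} and \eqref{eq:sup},
\[
 Y(v)^j\le\Sigma^{j-1}\sum_e\pi_eY(e^+)^j
 +2^{-j}\Bigl(8^j+\sum_{v'\text{ later, nonabsorbing}}Y(v')^j\Bigr).
\]
The $\pi_e$ are independent of the later values of $Y$. Let $y_l\ge8^j$ bound
$\E Y^j$ on all layers from $l$ onwards. The last display allows
$y_l=(e^{Cj/N}+1/N)y_{l+1}$, so $y_1\le C^j$. At the root, \eqref{eq:sup} gives
$\E Y(o)^j\le(2C_1)^j(\mathcal N+1)y_1\le C^j$. Hence $\E Y(o)\le C$.

\emph{Work.}
We have $\mathcal N=O(T^D(V/\kappa)^{d+2}\kappa^{-D})$ and
$n=O(T^\gamma\kappa^{-D-1})$. Preprocessing and drawing the counts cost
$\Ot(n\kappa^{-D})$ for each of the $\Ot(\mathcal N\kappa^{-D})$ edges. This is
within the claimed bound.

The kernel $e^{-|v-v'|/L}$ is a product of one-dimensional exponentials. Thus
$\overline B$ is computed in linear time by two sweeps along each spatial axis
and a running maximum in time. Among exterior vertices, only those adjacent to
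the box need to be included. Steps 1--4 are therefore within the bound.

In step 5, draw from $\psi_v\kR^{l}$, where $l$ is the required number of
residual steps, and accept the last state $z$ with probability
$\kM\ind_{e^+}(z)$. Repeating until acceptance takes $1/w_e$ attempts on
average. Under $\Qq$, a walk that visits $v$ uses $e$ with probability
$w_eh(e^+)/h(v)\le Cw_e$. The expected number of attempts is thus $O(NK_0)$,
and each costs $\Ot(\kappa^{-D})$.
\end{proof}

\section{Proof of the minimax bounds}\label{app:lower}

The upper bound in Theorem~\ref{thm:minimax} follows from
Theorem~\ref{thm:upper}, and writing the output costs $cm$. It remains to bound
the number of queries from below for large $T$. We keep the notation $D=d+1$
and $L=\log T$; the other auxiliary symbols are defined afresh.

Both constructions use the following form of Girsanov's theorem. For a smooth
function $\Psi$ with bounded derivatives of positive order, the laws with
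drifts $b$ and $\bar b=b+a\nabla\Psi$ on $[s,t]$ satisfy
\begin{equation}\label{eq:gauge}
 \frac{\mathrm d\Pp^b}{\mathrm d\Pp^{\bar b}}
 =\exp\Bigl\{\Psi(s,X_s)-\Psi(t,X_t)+\int_s^t\calU\Bigr\},\qquad
 \calU=\partial_t\Psi+\calL\Psi+\tfrac12\nabla\Psi\cdot a\nabla\Psi.
\end{equation}

\subsection{Competing tubes}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:minimax}]
\emph{Step 1: normalization.}
The value $\Sigma_0$ of an admissible $\sigma$ at one point is an admissible
constant coefficient. The process $\Sigma_0^{-1}\{X_t-x-t(y-x)/T\}$ has
identity covariance and zero endpoints. A constant original drift $b_0$ becomes
$-\mu$, where $\mu=\Sigma_0^{-1}\{(y-x)/T-b_0\}$. Choose $|b_0|\le\Gamma/2$ so
that $c\le|\mu_i|\le C$ for every $i$, and reflect coordinates to make
$\mu_i>0$. Any drift within a small constant of $-\mu$ in $C^k$ now comes from
an admissible original drift.

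\emph{Step 2: a background with many tubes.}
Put $W=L^3$ and $T_i=iT/5$. Fix a small constant $\epsilon_1$ and a much smaller
constant $\epsilon_2$. Define
\[
 P(x)=-\frac{\epsilon_1W}{2\pi}\Bigl(1-\cos\frac{2\pi x}W\Bigr),\qquad
 Q(x)=x^2\upsilon\Bigl(\frac{x}{\epsilon_2T}\Bigr),
\]
where $0\le\upsilon\le1$ is smooth, compactly supported and equal to one on
$[-1,1]$. Let $s_1(t)$ vary smoothly on the scale $T$, with $s_1(T_1)=5/2$,
$s_1=0$ on $[T_2,T_3]$ and $s_1(T_4)=-5/2$. Let $s_2(t)$ equal one until
$T_4-\sqrt T$ and then decrease smoothly, on the scale $\sqrt T$, to zero at
$T_4$.

For one coordinate, with $\mu$ denoting its component, define on $[T_1,T_4]$
\[
 \Psi=\mu x+\frac{\mu^2t}2+\frac{s_1(t)Q(x)}T+s_2(t)P(x),\qquad
 b^*=-\frac{\Psi_t+\Psi_{xx}/2+\Psi_x^2/2}{\Psi_x}.
\]
Here $\Psi_x=\mu+s_2P'+O(\epsilon_2)$ and
$\Psi_t=\mu^2/2+O(\epsilon_2^2)+o(1)$. Thus $b^*+\mu$ is small and its
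derivatives are $o(1)$. Give this coordinate the drift $-\mu+\zeta(t)(b^*+\mu)$,
where $\zeta$ has bounded derivatives, equals one on $[T_1+1,T_4-1]$ and
vanishes outside $[T_1,T_4]$. The resulting drift is admissible.

Apply \eqref{eq:gauge} on $[T_1,T_4]$ with the sum of the functions $\Psi$ over
the coordinates. The potential $\calU_0$ is bounded and vanishes on
$[T_1+1,T_4-1]$. On that interval each coordinate of $\bar b$ is
\[
 \frac{\Psi_x^2-\mu^2}{2\Psi_x}-\frac{\Psi_t-\mu^2/2+\Psi_{xx}/2}{\Psi_x}.
\]
For $j\in\mathbb Z^d$, let $C_j(i)=\{x:|x-jW|_\infty\le iW/64\}$. We call
$C_j(4)$ a \emph{core} and $C_j(8)$ a \emph{tube}. During
$[T_1+1,T_4-\sqrt T]$, each coordinate of $\bar b$ points towards the center,
with magnitude at least $c$, at distances between $W/64$ and $W/8$. To cross a
distance $W/64$ against this drift, a Brownian increment over some interval
$[s,t]$ must exceed $W/64+c(t-s)$. This has probability at most $CTe^{-cW}$.
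Since $W\gg L$, on that time interval,
\begin{equation}\label{eq:trap}
 \Pp\{\text{a path started in }C_j(i)\text{ leaves }C_j(i+1)\}\le e^{-cW},
 \qquad1\le i\le7.
\end{equation}
The bound persists if the drift is changed by $o(1)$. On $[T_2,T_3]$, the drift
$\bar b$ is independent of time and $W$-periodic, and on a tube the derivative
of each coordinate is at most $-c/W$.

The outer intervals $[0,T_1]$ and $[T_4,T]$ have Gaussian transitions.
Combining them with the boundary factors in \eqref{eq:gauge} gives, up to a
constant, the initial and final weights
\[
 I(x)=\exp\sum_l\Bigl\{P(x_l)-\frac{x_l^2-Q(x_l)}{2T_1}\Bigr\},\qquad
 J(x)=\exp\Bigl\{-\sum_l\frac{x_l^2-Q(x_l)}{2T_1}\Bigr\}.
\]
Let $F$ be the measure of $X_{T_2}$ obtained by starting the $\bar b$-process
from $I(x)\dd x$ at $T_1$ and weighting by $e^{\int\calU_0}$. Put
$\bar J(x)=\E^{\bar b}_{T_3,x}[e^{\int\calU_0}J(X_{T_4})]$.

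Call $j$ \emph{active} if $|jW|_\infty\le\epsilon_2T/2$. There are
$K_0\asymp(T/W)^d$ active indices. The weight $I$ is bounded below within unit
distance of an active center, and its integral outside $\bigcup_jC_j(1)$ is at
most $e^{-cW}$. Also $J=1$ on $\{|x|_\infty\le\epsilon_2T\}$. Using
\eqref{eq:trap}, and the bounded drift on the remaining short intervals, we
obtain
\begin{equation}\label{eq:ends}
 \begin{gathered}
 F(\R^d)\le CT^d,\qquad F(\text{outside all cores})\le e^{-cW},\qquad
 \bar J\le C,\\
 F(C_j(4))\ge c,\qquad \bar J\ge c\text{ on }C_j(5)\qquad(j\text{ active}).
 \end{gathered}
\end{equation}

\emph{Step 3: random perturbations.}
Put $\delta=(TW^d)^{-1/(2k+D)}$ and $\alpha=W^{-3}\delta^k$. Pack each set
$[T_2,T_3]\times C_j(4)$, for active $j$, with a grid of cubes of side $\delta$.
In cube $i$ place a rescaled copy $\phi_i$ of a fixed smooth bump with values in
$[0,1]$. Add
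\[
 \varphi=\alpha\sum_i\sigma_i\phi_i,\qquad \sigma_i\in[0,1],
\]
to the first coordinate of the drift. Its $C^k$ norm is $O(W^{-3})$. In
\eqref{eq:gauge}, the drift $\bar b$ also gains $\varphi e_1$, and the potential
gains $\calU=\varphi\,\partial_1\Psi\ge0$. Under the bridge, the law of
$X_{T_2}$ is therefore proportional to
\begin{equation}\label{eq:law}
 F(\mathrm dx)\,\E_{T_2,x}^{\bar b+\varphi e_1}
 \bigl[e^{\int_{T_2}^{T_3}\calU}\bar J(X_{T_3})\bigr].
\end{equation}

Under the \emph{null prior}, the $\sigma_i$ are independent with density
$4\sin^2(2\pi s)$ on $[0,1/2]$. The prior \emph{planted at $j$} adds
\[
 \epsilon=L^2/(\alpha T)=o(1)
\]
to every $\sigma_i$ in core $j$. We show that this makes the bridge choose tube
$j$.

\emph{Step 4: the weight of one tube.}
For active $j$, define an isolated model by keeping only the perturbation in
core $j$. Extend each coordinate of $\bar b$ from the tube to all of $\R$, with
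derivative in $[-C/W,-c/W]$. Let $H_j(t,x)=\E_{t,x}\exp\int_t^{T_3}\calU$ in
this model.

Since $|\nabla\varphi|+|\nabla\calU|\le CW^{-3}$, two solutions driven by the
same noise approach each other at exponential rate $c/W$. Hence
$|\nabla\log H_j|\le CW^{-2}$, and $H_j(t,\cdot)$ varies by a factor at most two
on the tube. The model reweighted by $e^{\int\calU}$ has additional drift
$\nabla\log H_j$, so it satisfies \eqref{eq:trap}. Write $\widehat\E$ for its
expectation. Duhamel's formula gives
\begin{equation}\label{eq:response}
 \partial_{\sigma_i}\log H_j(t,x)=\alpha\,\widehat\E_{t,x}\int_t^{T_3}
 \phi_i\,(\partial_1\Psi+\partial_1\log H_j)\dd s,
\end{equation}
and the factor in parentheses lies between two positive constants.

Put $\ell_j(t)=\log H_j(t,jW)$. The reweighted drift is bounded near the core,
so after one unit of time the density there is bounded by a constant. By
\eqref{eq:response}, the cubes meeting $[t,t+1]$ together affect $\ell_j(t)$ by
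$O(\alpha)$, and each later cube affects it by $O(\alpha\delta^D)$. The sum of
squares of these later effects is $O(\alpha^2TW^d\delta^D)=o(1)$. Thus
McDiarmid's inequality gives
\[
 \Pp\{|\ell_j(t)-\E\ell_j(t)|>L\}\le2e^{-cL^2}
\]
under either prior. The Markov property and the gradient bound show that
$\ell_j$ changes by $O(1)$ in unit time. With $\calU\ge0$ and \eqref{eq:trap},
they also give $\ell_j(t)\ge\ell_j(t')-C$ for $t<t'$.

By periodicity, $M(t)=\exp\E_{\rm null}\ell_j(t)$ does not depend on $j$. It
satisfies $M(T_3)=1$ and $M(t')\le CM(t)$ for $t<t'$.

The derivative of $\E\ell_j(t)$ with respect to a common shift of the $\sigma_i$
is the expected sum of \eqref{eq:response}. This sum lies in $[0,C\alpha T]$.
At $t=T_2$ it is at least $c\alpha T$. Indeed, the reweighted path stays in
$C_j(2)$ with high probability. From any point there, its density after a time
in $[1/2,1]$ is bounded below on a unit ball, on which $\sum\phi_i$ has average
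at least $c$. Planting therefore increases $\E\ell_j(t)$ by an amount in
$[0,CL^2]$, and by at least $cL^2$ at $T_2$.

Take a union bound over the active tubes and a unit grid of times. Under the
prior planted at $j$, with probability $1-o(1)$, the following bounds hold on
the respective tubes for all $t$ and all active $i\ne j$:
\begin{equation}\label{eq:good}
 T^{-2}\le\frac{H_i(t,\cdot)}{M(t)}\le T^2,\qquad
 T^{-2}\le\frac{H_j(t,\cdot)}{M(t)}\le e^{CL^2},\qquad
 \frac{H_j(T_2,\cdot)}{M(T_2)}\ge e^{cL^2}.
\end{equation}

\emph{Step 5: the bridge chooses the planted tube.}
Assume \eqref{eq:good}. Let
$H_*(t,x)=\E_{t,x}^{\bar b+\varphi e_1}\exp\int_t^{T_3}\calU$ in the full model,
and let $M_*=\sup H_*(t,x)/M(t)<\infty$. Start in an active core $i$, and stop
on leaving its tube. Until that time the full and isolated models agree. At the
exit point, $H_*\le M_*T^2H_i$. The exit probability in the reweighted isolated
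model is at most $e^{-cW}$, so
\begin{equation}\label{eq:exit}
 H_*(t,x)\le H_i(t,x)\,(1+M_*T^2e^{-cW}).
\end{equation}
Outside the active cores the potential vanishes. Stopping at the first entrance
to one of them gives $M_*\le e^{CL^2}(1+M_*T^2e^{-cW})$. Since $W=L^3$, it
follows that $M_*\le e^{CL^2}$.

By \eqref{eq:exit}, $H_*(T_2,\cdot)\le2T^2M(T_2)$ on every active core other
than $j$. The same bound holds on inactive cores, by stopping at the exit from
the tube and using \eqref{eq:trap}. Together with \eqref{eq:ends}, this bounds
the mass of \eqref{eq:law} outside core $j$ by $CT^{d+2}M(T_2)$. Paths that
start in core $j$ and stay in $C_j(5)$ contribute at least $ce^{cL^2}M(T_2)$.
Hence $X_{T_2}\in C_j(4)$ with probability $1-o(1)$.

\emph{Step 6: counting queries.}
Request the time $T_2$, among any others. Whenever the algorithm first queries
a cube, reveal its $\sigma_i$. The revealed values from one core form an
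independent and identically distributed sequence. The square root of their
density is Lipschitz and compactly supported, so a shift by $\epsilon$ has
Hellinger distance $O(\epsilon)$. For $n=\lfloor c\epsilon^{-2}\rfloor$, the
first $n$ values from core $j$ therefore have laws within total variation $1/10$
under the null and planted priors.

The cores are disjoint. Under the null prior, at least half of the active
indices $j$ thus have probability at most $1/10$ of receiving the output. Fix
such a $j$, and suppose that the expected number of cubes queried in its core is
at most $n/10$. Consider the event that at most $n$ are queried and the output
misses the core. It has null probability at least $8/10$. It is determined by
the first $n$ revealed values, the other cores and the algorithm's randomness,
so it has planted probability at least $7/10$. This contradicts Step 5.

The expected number of queries under the null prior is consequently at least
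\[
 cK_0\epsilon^{-2}=\frac{cK_0T^2\delta^{2k}}{W^6L^4}
 \ge\frac{cT^{d+2-2k/(2k+D)}}{L^C}=\frac{cT^{d+1+\gamma}}{L^C}.
\]
Some fixed admissible drift requires at least this many.
\end{proof}

\subsection{A fast passage}

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
Shift time to $[-T/2,T/2]$, write $x=(x_1,x')$, and put
$a_0=(\lambda+\Lambda)/2$. We choose a small $\beta\in(0,1/2)$ and then a small
constant $\mu>0$.

\emph{Step 1: the first coordinate.}
Let $v(r)=\mu(T/r)^\beta$. Define $r=r(t,x_1)$ and $\Psi$ by
\[
 r^2=L^2+t^2+\frac{x_1^2}{v(r)^2},\qquad
 \Psi=v(r)x_1-\tfrac12a_0v(r)^2t.
\]
Dividing the first equation by $r^2$ shows that it has a unique positive
solution. The quantities $\hat t=t/r$ and $\hat x=x_1/(rv)$ lie in $[-1,1]$, and
$(1-\beta\hat x^2)\dd r=\hat t\dd t+\hat x\dd x_1/v$. Hence
\[
 \partial_1\Psi=v\{1+O(\beta)\},\qquad
 \partial_t\Psi=-\tfrac12a_0v^2\{1+O(\beta)\},
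\]
with constants depending only on $a_0$. Put
\[
 a_1=-\frac{2\,\partial_t\Psi}{(\partial_1\Psi)^2},\qquad
 b_1=-\frac{a_1\,\partial_1^2\Psi}{2\,\partial_1\Psi}.
\]
Fix $\beta$, depending only on $\lambda$ and $\Lambda$, so that $a_1$ lies in
the middle half of $[\lambda,\Lambda]$.

The function $r$ is homogeneous of degree one under
$(L,t,x_1)\mapsto(sL,st,s^{1-\beta}x_1)$. Each time derivative of these
functions therefore gains a factor $O(1/r)$, and each space derivative gains
$O(1/(rv))$. Both factors are $O(1/L)$. Thus $b_1$ and all derivatives of $a_1$
and $b_1$ are $o(1)$.

With these coefficients the potential in \eqref{eq:gauge} is zero. The drift
$\bar b_1=b_1+a_1\partial_1\Psi$ satisfies $|\bar b_1|\le Cv(r)$ and
$|\partial_1\bar b_1|\le C/r$. Let $z(t)$ be its integral curve with $z(0)=0$.
Then $|z(\pm T/2)|\le C\mu T$. Put $v_0=v(L)$. For $|t|\le1$ and
$|x_1-z(t)|\le1$, we have $r\le2L$, and so $\partial_1\Psi\ge cv_0$.

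\emph{Step 2: the other coordinates.}
Give $x'$ the covariance $a_0I$ and the drift
\[
 \mu T\ell'(t)\,\upsilon\Bigl(\frac{x'}{\mu T\ell(t)}\Bigr).
\]
Here $\upsilon$ is a smooth compactly supported vector field that equals the
identity on the unit ball. The positive function $\ell$ varies on the scale $T$,
equals one for $|t|\le T/8$, and equals $(L+T/2-|t|)/T$ for $|t|\ge T/4$. This
drift is $O(\mu)$, and its derivatives are $o(1)$.

Take the endpoints $(z(\mp T/2),0)$. Subtracting the line that joins them makes
them equal and changes the drift by $O(\mu)$. With diagonal $\sigma$ and small
$\mu$, this gives an admissible instance, which we call the background.

For $|\xi|\le\mu T$, the curve $Z_\xi(t)=(z(t),\xi\ell(t))$ is an integral curve
of the full drift $\bar b$. It begins and ends within distance $L$ of the
endpoints. Moreover $|\nabla\bar b|\le C/\varrho(t)$, where
$\varrho(t)=L+\min\{|t|,T/2-|t|\}$.

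\emph{Step 3: a hidden bump.}
Define $\rho$ by $\rho^{k+2}v_0^2=L^4$, and put
$G=\rho^kv_0^2=L^4\rho^{-2}$. Instance $\xi$ adds
\[
 c\,\rho^k\phi(t)\,\phi\bigl(|x'-\xi|/\rho\bigr)
\]
to $a_1$, where $0\le\phi\le1$ is smooth, equals one on $[-1/2,1/2]$ and is
supported in $[-1,1]$. This is admissible for small $c$.

In \eqref{eq:gauge}, the bump changes $\bar b$ by $O(\rho^kv_0)$ on $|t|\le1$.
It creates a potential $\calU$ equal to half the bump times
$(\partial_1\Psi)^2+\partial_1^2\Psi$. Since $rv^2\to\infty$ uniformly, we have
$0\le\calU\le CG$. Also $\calU\ge cG$ when $|t|\le1/2$ and
$|x-Z_\xi(t)|\le\rho/2$.

Up to a constant, the bridge is the $\bar b$-process on $[-T/2,T/2-1]$, weighted
by $e^{\int\calU}$ and by its transition density to the endpoint. To bound the
total weight from below, consider the process with the same covariance and with
drift $Z_\xi'(t)-K(t)\{X_t-Z_\xi(t)\}$. Take $K=L\rho^{-2}$ on $[-2,1]$ and
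$K=1/\varrho$ elsewhere.

The function $e(t)=\E|X_t-Z_\xi(t)|^2$ satisfies $e'\le-2Ke+C$. Hence
$e\le CL\varrho$ throughout, and $e\le C\rho^2/L$ on $[-1,1]$. It follows that
$\E\int\calU\ge cG$. The relative entropy with respect to the $\bar b$-process
is at most
\[
 C\int(K^2+\varrho^{-2})e\dd t+C\rho^{2k}v_0^2
 \le C(L^2+L^3\rho^{-2}+\rho^kG)=o(G).
\]
The drift is bounded during the last unit of time, so the expected logarithm of
the final transition density is at least $-CL^2$. By Jensen's inequality, the
total weight is at least $e^{cG}$.

Paths that avoid the bump have total weight at most $C$. On $|t|\le1$ the
coordinates $x'$ are Brownian. Paths that meet the bump and have
$|X_0'-\xi|>\sqrt T$ therefore have weight at most $Ce^{CG-cT}$, and
$G\le T^{2\beta}=o(T)$. Thus, in instance $\xi$, the bridge satisfies
$|X_0'-\xi|\le\sqrt T$ with probability $1-o(1)$.

\emph{Step 4: counting queries.}
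Let $\xi$ range over the points of $3\rho\mathbb Z^{d-1}$ with $|\xi|\le\mu T$.
The bumps have disjoint supports. Request the middle time and run the algorithm
on the background. Any output is within $\sqrt T$ of only a fraction $o(1)$ of
these points. For at least half of them, the probability of that event is
therefore at most $1/10$.

With the same randomness, the runs on the background and on instance $\xi$ agree
unless the bump is queried. By Step 3, the background run must query each of
these bumps with probability at least $1/2$. Its expected number of queries is
thus at least $c(T/\rho)^{d-1}$. Since $\rho\le CL^2T^{-2\beta/(k+2)}$, the
theorem follows.
\end{proof}

\end{document}
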